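\documentclass{amsart}

\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[british]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ch}{Ch}
\newcommand{\Def}[1]{\mathrm{Def}_{#1}}
\newcommand{\pow}[1]{\llbracket #1 \rrbracket}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\KK}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Witt}{\mathrm{W}_2}
\newcommand{\fm}{\mathfrak{m}}

\title[A binomial Murphy's law for log Calabi--Yau pairs]{Deformations of toric log Calabi--Yau pairs \\ satisfy a binomial Murphy's law}
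\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ range over the smooth projective toric $n$-folds, and let $D$ be the toric boundary. For each $n\geq 4$ we show that every singularity defined by monomials and differences of monomials appears on the deformation space of some $(X,D)$. For each $n \geq 3$ we determine the monomials that can be the equation of this space. Murphy's law itself fails: the $5$-dimensional ordinary double point never appears.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\KK$ of arbitrary characteristic.

\medskip

An \emph{anticanonical pair} $(X,D)$ is a smooth projective variety $X$ with a divisor $D \in |-K_X|$. It is \emph{log Calabi--Yau} if $D$ is reduced and has normal crossings, and \emph{toric} if $X$ is toric and $D$ is its toric boundary. The functor $\Def{(X,D)}$ parametrises all deformations of $D \subset X$, including those which smooth $D$.

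In characteristic $0$, a log Calabi--Yau pair is unobstructed when $D$ is smooth \cite{Iac,San} and when $X$ is a rational surface \cite{Fri}. Felten, Petracci and Robins \cite{FPR} proved that obstructed toric pairs exist in every dimension $n\geq 3$, in characteristic different from $2$. Their obstruction is quadratic and is inherited from $X$, where it is detected by the method of \cite{IT}. For the variety $X$ alone, Ilten and Robins \cite{IR} later found cubic obstructions and generically non-reduced components. Equivariant deformations of affine toric pairs are described in \cite{Fil}. Here we address the following question.

\begin{question}
How singular can $\Def{(X,D)}$ be for a toric pair $(X,D)$? Does Murphy's law, in the sense of Vakil \cite{Vak}, hold for these spaces?
\end{question}

A \emph{singularity type} is a class of complete local Noetherian $\KK$-algebras with residue field $\KK$, for the equivalence relation generated by $R \sim R\pow{y}$. The type of a deformation functor is the type of its hull. A type \emph{appears on} $\Def{(X,D)}$ if it occurs arbitrarily close to $(X,D)$. Precisely, we ask for a flat projective family of anticanonical pairs $(X_t,D_t)$ over a $\KK$-scheme of finite type, in which a point with fibre $(X,D)$ lies in the closure of the set of closed points $t$ such that $\Def{(X_t,D_t)}$ has the given type. Murphy's law would say that every type defined over $\ZZ$ appears for some toric pair.

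A type is \emph{binomial} if it is the type of a closed point on a subscheme of an affine space defined by monomials and by differences of two monomials. This includes all toric singularities, normal or not, and all monomial ideals, radical or not.

\begin{theorem} \label{thm:binomial}
For every $n \geq 4$, every binomial singularity type appears on $\Def{(X,D)}$ for some toric pair $(X,D)$ of dimension $n$.
\end{theorem}

The second result covers the whole range $n\geq3$ and describes the hull of the toric pair itself.

\begin{theorem} \label{thm:monomial}
Let $n \geq 3$ and let $a_1, \dots, a_r$ be positive integers. There exists a toric pair $(X,D)$ of dimension $n$ such that $\Def{(X,D)}$ has the type of
\[
\KK\pow{t_1,\dots,t_r}/(t_1^{a_1}\cdots t_r^{a_r})
\]
if and only if $\gcd(a_1,\dots,a_r)=1$. In this case $X$ can be chosen to be unobstructed.
\end{theorem}

Thus, already for $3$-folds with $\Def{X}$ smooth, there is no bound on the order of the first obstruction of the pair, on the number of components, or on their multiplicities. The theorem also shows that one cannot avoid passing to nearby points in Theorem~\ref{thm:binomial}.

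The third result disproves Murphy's law. In characteristic $p>0$, let $\Witt(R)$ be the ring of Witt vectors of length $2$, and call $R$ \emph{$F$-liftable} if the projection $\Witt(R)/p \to R$ has a section as a homomorphism of $\KK$-algebras. For reduced $R$, this means that $R$ and its Frobenius lift modulo $p^2$.

\begin{theorem} \label{thm:failure}
Let $(X,D)$ be a toric pair or, more generally, a log Calabi--Yau pair such that $\rH^1(\cO_X)=\rH^2(\cO_X)=0$ and $D$ has a $0$-dimensional stratum.
\begin{enumerate}
\item In positive characteristic, every ring whose type appears on $\Def{(X,D)}$ is $F$-liftable.
\item In every characteristic, the type of $\KK\pow{t_1,\dots,t_6}/(t_1t_2+t_3t_4+t_5t_6)$ does not appear on $\Def{(X,D)}$.
\end{enumerate}
\end{theorem}

Let us outline the proofs. For Theorem~\ref{thm:binomial} we construct $4$-folds whose anticanonical pairs deform like configurations of lines and points in $\PP^2$ with all points on a cubic. The use of incidence schemes goes back to Mn\"ev and Vakil \cite{Vak}. When the cubic is a triangle, collinearity expresses multiplication. Our $4$-folds remain smooth when the configuration collapses onto the sides and vertices of the triangle, and there they become toric. For Theorem~\ref{thm:monomial} we observe that blowing up a node of an anticanonical curve factors its smoothing parameter, and we run the Euclidean algorithm. For Theorem~\ref{thm:failure} we adapt to pairs the canonical lifting of Frobenius split varieties due to Zdanowicz \cite{Zda}. Achinger and Zdanowicz \cite{AZ} used this lifting to lift Frobenius on deformation spaces of ordinary Calabi--Yau varieties.

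\medskip

Three problems are left open. We do not decide whether Theorem~\ref{thm:binomial} holds for $n=3$. The nearby divisors $D_t$ in its proof need not have normal crossings, and we do not know whether this can be arranged. Finally, we do not determine the exact class of types that appear.

\subsection*{Notation and conventions}
Varieties are connected. We write $A' \to A$ for a small extension, with kernel $I$, of local Artinian $\KK$-algebras with residue field $\KK$. An \emph{extension} of an object over $A$ is a flat lifting to $A'$. Canonical bundles $\omega$ are relative to the base. A family over $B$ is \emph{versal} at $b \in B$ if, for every $A$-point centred at $b$, every extension of the induced deformation comes from an extension of the $A$-point. In this case $(B,b)$ has the type of the deformation functor of the fibre. More generally, a smooth morphism of functors with hulls preserves the type \cite{Sch}.

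\section{Deformations of pairs} \label{sec:pairs}

Let $X_A$ be a deformation of a smooth projective variety $X$, and let $\Lambda_A$ be a line bundle on $X_A$ with restriction $\Lambda$ to $X$. We use the following standard facts freely. We have $\rH^0(\cO_{X_A})=A$. If $\rH^0(\Lambda)=0$, then $\rH^0(\Lambda_A)=0$. If $\rH^1(\Lambda)=0$, then sections of $\Lambda_A$ lift to every extension of $(X_A,\Lambda_A)$. If
\begin{equation} \label{eq:vanishing}
\rH^1(\cO_X)=\rH^2(\cO_X)=0,
\end{equation}
then line bundles extend uniquely. In that case the extensions of an effective divisor are the zero schemes of the extensions of its equation.

The next two lemmas are well known; compare \cite{Hor} and \cite[\S2.1]{LS}.

\begin{lemma} \label{lem:blowup}
Let $V$ be a smooth projective variety, let $Z \subset V$ be smooth of pure codimension $c \geq 2$, and let $\widetilde V_A$ be the blow-up of a deformation $(V_A,Z_A)$. Every extension of $\widetilde V_A$ is the blow-up of an extension of $(V_A,Z_A)$. The anticanonical sections of $\widetilde V_A$ are the anticanonical sections of $V_A$ that lie in the $(c-1)$-st power of the ideal of $Z_A$.
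\end{lemma}

\begin{proof}
Extensions of the pair are obstructed in $\rH^2$, and classified by $\rH^1$, of $\Theta\otimes I$, where $\Theta=\ker(T_V \to N_{Z/V})$. For $\widetilde V_A$ the corresponding sheaf is $T_{\widetilde V}$, and the blow-up $\pi$ induces the natural map $\Theta \to R\pi_* T_{\widetilde V}$. The cokernel of $T_{\widetilde V} \to \pi^*T_V$ is the universal quotient bundle on the exceptional divisor, whose derived direct image is $N_{Z/V}$. So this map is an isomorphism, which proves the first claim. The second follows from $\omega^{-1}_{\widetilde V_A} = \pi^*\omega^{-1}_{V_A}(-(c-1)E)$, where $E$ is the exceptional divisor.
\end{proof}

\begin{lemma} \label{lem:bundle}
Assume \eqref{eq:vanishing} and $\rH^1(\Lambda)=\rH^1(\Lambda^{-1})=0$. Every extension of $\PP(\cO \oplus \Lambda_A)$ is of the form $\PP(\cO \oplus \Lambda_{A'})$ over an extension $X_{A'}$ of $X_A$.
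\end{lemma}

\begin{proof}
Let $\pi$ be the projection. As $R\pi_*\cO=\cO$, the direct image of the structure sheaf of the given extension defines an extension $X_{A'}$ to which it maps. The liftings of $\PP(\cO\oplus\Lambda_A)$ over $X_{A'}$ form a torsor under $\rH^1(T_\pi)\otimes I = \rH^1(\Lambda^{-1}\oplus\cO\oplus\Lambda)\otimes I=0$.
\end{proof}

\begin{prop} \label{prop:raise}
Let $(X,D)$ be an anticanonical pair of dimension at least $2$ satisfying \eqref{eq:vanishing}, and let $\Lambda$ be a high power of an ample line bundle. Let $X^+=\PP(\cO\oplus\Lambda)$, and let $D^+$ be the sum of the pull-back of $D$ and of the two standard sections. Then $\Def{X^+}$ has the type of $\Def{X}$, and $\Def{(X^+,D^+)}$ has the type of $\Def{(X,D)}$.
\end{prop}

\begin{proof}
By Serre vanishing and duality, the groups $\rH^1(\Lambda^{\pm1})$, $\rH^1(\omega_X^{-1}\otimes\Lambda)$ and $\rH^0(\omega_X^{-1}\otimes\Lambda^{-1})$ vanish. Lemma~\ref{lem:bundle} says that $\Def{X}\to\Def{X^+}$ is smooth. An anticanonical section of $\PP(\cO\oplus\Lambda_A)$ is a pair
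\[
(s,e) \in \rH^0(\omega_{X_A}^{-1}) \oplus \rH^0(\omega_{X_A}^{-1}\otimes\Lambda_A),
\]
and $e$ always extends. Hence the deformation functor of $(X,\Lambda,s,0)$, where $s$ defines $D$, is smooth over both $\Def{(X,D)}$ and $\Def{(X^+,D^+)}$.
\end{proof}

If $(X,D)$ is toric, then so is $(X^+,D^+)$. The construction can be carried out in a projective family, using a high power of a relatively ample line bundle.

\section{The examples in dimension four} \label{sec:four}

\subsection{A versal family}
Let $C_1,\dots,C_m$ be smooth divisors on a smooth variety $S$; repetitions are allowed. Start with $S\times\PP^1$ and its divisor $H=S\times\{\infty\}$. For $i=1,\dots,m$, blow up $C_i \subset S \simeq H$ and replace $H$ by its strict transform. We denote the result by $\Ch(S;C_\bullet)$. The normal bundle of $H$ in it is $\cO_S(-C_1-\dots-C_m)$. The same definition applies over any base.

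Let $w_0$ be a coordinate on $\PP^1$ vanishing at $\infty$, let $l_i$ be an equation of $C_i$ on an affine open subset $U \subset S$, and put $w_i=w_{i-1}/l_i$. Over $U$, the variety $\Ch(S;C_\bullet)$ is covered by two copies of $U\times\AA^1$, with coordinates $w_0^{-1}$ and $w_m$, and by the charts
\begin{equation} \label{eq:charts}
\{ w_{i-1}\cdot w_i^{-1}=l_i \} \subset U\times\AA^2, \qquad i=1,\dots,m.
\end{equation}
In particular it is flat over $S$.

\begin{lemma} \label{lem:chain}
Assume that $S$ is projective and satisfies \eqref{eq:vanishing}, that the $C_i$ are connected, and that $\rH^0(C_i,\cO(-C_1-\dots-C_{i-1}))=0$ for $i\geq2$. Then every extension of $\Ch(S_A;C_{\bullet,A})$ comes from an extension of $(S_A,C_{\bullet,A})$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:blowup} and \ref{lem:bundle}, the extension is an iterated blow-up of some $S_{A'}\times\PP^1$. On the first centre $w_0$ is a constant in $I$, which we make zero by a translation. For $i \geq 2$, the equation of $H$ vanishes on the $i$-th centre, because there it is a section of a deformation of $\cO_{C_i}(-C_1-\dots-C_{i-1})$. So all centres lie in $H$.
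\end{proof}

Fix $r,s\geq2$ and a subset $G\subset\{1,\dots,r\}\times\{1,\dots,s\}$. Let $B$ be the scheme parametrising the following data:
\begin{itemize}
\item lines $L_1,\dots,L_{2r}$ and $M_1,\dots,M_{2s}$ in $\PP^2$, with $L_i\neq M_j$ for all $i,j$;
\item for each $(i,j)\in G$, a point $p_{ij}\in L_{2i-1}\cap L_{2i}\cap M_{2j-1}\cap M_{2j}$;
\item a non-zero section $f$ of $\cO(3,1,1)$ on $\PP^2\times\PP^1\times\PP^1$ such that the cubic form $f_\infty=f(\,\cdot\,,\infty,\infty)$ vanishes at every $p_{ij}$.
\end{itemize}

We construct a family of anticanonical pairs over $B$. Put
\[
V=\Ch(\PP^2;L_\bullet), \qquad V'=\Ch(\PP^2;M_\bullet), \qquad W=V\times_{\PP^2}V'.
\]
By \eqref{eq:charts}, the preimage $\widehat M_j$ of $M_j$ in $V$ is the smooth connected surface $\Ch(M_j;L_\bullet\cap M_j)$. By flatness $W=\Ch(V;\widehat M_\bullet)$, so $W$ is a smooth projective $4$-fold over $B$. Let $H_1,H_2\subset W$ be the pull-backs of the divisors $H$ of $V$ and of $V'$. The blow-up formula gives
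\begin{equation} \label{eq:canonical}
\omega_W^{-1}=\cO(H_1+H_2)\otimes\cO(3,1,1).
\end{equation}

The union of the charts \eqref{eq:charts} of $V$ with indices $2i-1$ and $2i$ is
\begin{equation} \label{eq:twocharts}
\{ w\sigma=l_{2i-1}\tau, \ \ w'\tau=l_{2i}\sigma \}\subset U\times\AA^2_{w,w'}\times\PP^1_{[\sigma:\tau]},
\end{equation}
where $w=w_{2i-2}$, $\tau/\sigma=w_{2i-1}$ and $w'=w_{2i}^{-1}$. For $p\in L_{2i-1}\cap L_{2i}$ it contains the curve $\Gamma_i(p)=\{p\}\times\{0\}\times\PP^1$, which maps to $(p,\infty) \in \PP^2\times\PP^1$. The function $w_{2i}^{-1}$ vanishes on $\Gamma_i(p)$, whereas $w_{2i}$ vanishes on $H$ and on the curves $\Gamma_{i'}$ with $i'>i$. Hence these curves are disjoint from $H$, and curves with different indices are disjoint. Define $\Gamma'_j(p)\subset V'$ in the same way. The surfaces
\[
Z_{ij}=\Gamma_i(p_{ij})\times\Gamma'_j(p_{ij})\subset W, \qquad (i,j)\in G,
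\]
are pairwise disjoint and avoid $H_1+H_2$. They are contained in the anticanonical divisor $H_1+H_2+\{f=0\}$. Let $X$ be the blow-up of $W$ along all $Z_{ij}$, and let $D$ be the corresponding anticanonical divisor on $X$.

\begin{prop} \label{prop:versal}
The family $(X,D)$ is versal at every closed point of $B$.
\end{prop}

\begin{proof}
Take an $A$-point of $B$ and an extension $(X_{A'},D_{A'})$ of the induced pair. By Lemma~\ref{lem:blowup}, $X_{A'}$ is the blow-up of an extension $W_{A'}$ along extensions $Z_{ij,A'}$.

Negative powers of $\cO(1)$ have no sections on $\widehat M_j$ or on $L_i$. So Lemma~\ref{lem:chain} applies, first to $W$ and then to $V$. The resulting extensions of $\widehat M_j$ and of $L_i$ are defined by sections of $\cO(1)$, and these come from $\PP^2_{A'}$. Therefore $W_{A'}$ is obtained by our construction from extensions of the lines.

Next, $Z_{ij,A'}$ lies in the fibre product of two open sets of the form \eqref{eq:twocharts}, which is closed in $U\times\AA^4\times\PP^1\times\PP^1$. Functions on $Z_{ij,A'}$ are constant, so it maps to an $A'$-point $(p,c)$ of $U\times\AA^4$. By flatness it is all of $\{(p,c)\}\times\PP^1\times\PP^1$. The equations \eqref{eq:twocharts}, and those for $V'$, then hold identically in $[\sigma:\tau]$. Thus $c=0$ and $p$ lies on the four lines. This extends the point $p_{ij}$.

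Finally, the restriction of $\omega_W^{-1}$ to $H_1\simeq V'$ is $\omega_{V'}^{-1}\otimes\cO(-2r)$. On the closed fibre its sections inject into $\rH^0(\PP^2\times\PP^1,\cO(3-2r,2))=0$. So every anticanonical section of $W_{A'}$ vanishes on $H_1$, and likewise on $H_2$. By \eqref{eq:canonical} and Lemma~\ref{lem:blowup}, $D_{A'}$ is given by an extension of $f$ that vanishes on each $Z_{ij,A'}$. This is the condition $f_\infty(p_{ij})=0$.
\end{proof}

\subsection{Binomial equations}

\begin{prop} \label{prop:four}
For every binomial type there exist $r,s,G$, an open neighbourhood $T$ of $0$ in $\AA^1$, and a morphism $b\colon T\to B$ such that:
\begin{enumerate}
\item the pair over $b(0)$ is toric;
\item $(B,b(\lambda))$ has the given type for every $\lambda\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(Y,\tau)$ be a pointed binomial scheme of the given type. We add variables for $0$, for $1$, and for all divisors of the monomials in its equations. Then $Y$ is defined in $\AA^{m+1}$ by
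\[
t_0=0, \qquad t_1=1, \qquad t_it_j=t_k \quad \text{for } (i,j,k)\in\Theta,
\]
for a finite set of triples $\Theta$. We may assume that $\Theta$ contains $(i,1,i)$ and $(1,i,i)$ for all $i$. Write $\tau=(\tau_0,\dots,\tau_m)$.

\emph{The configuration.} Let $[x:y:z]$ be coordinates on $\PP^2$. For $\lambda\in\AA^1$ consider the labelled points
\[
P_i=[\lambda\tau_i:1:0], \qquad Q_i=[0:-\lambda\tau_i:1], \qquad R_i=[\lambda^2\tau_i:0:1] \qquad (0\leq i\leq m),
\]
and twelve auxiliary labelled points $[\lambda c:1:0]$, $[0:\lambda c:1]$, $[\lambda c:0:1]$, where $c$ runs over four distinct elements of $\KK$. The labelled lines are the \emph{sides} $\ell_x=\{x=0\}$, $\ell_y=\{y=0\}$, $\ell_z=\{z=0\}$ and
\[
\ell_\theta=\{x=\lambda\tau_i y+\lambda^2\tau_k z\} \qquad \text{for } \theta=(i,j,k)\in\Theta.
\]
Objects with different labels may coincide. The \emph{required incidences} are
\[
P_i\in\ell_z, \quad Q_i\in\ell_x, \quad R_i\in\ell_y, \quad R_0\in\ell_x, \quad P_i,Q_j,R_k\in\ell_{(i,j,k)},
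\]
together with the incidence of each auxiliary point with its own side. Let $\mathcal C$ be the scheme of all labelled points and lines in $\PP^2$ that satisfy the required incidences.

Suppose that $\lambda\neq0$. Near our configuration we can use the three sides as coordinate lines. Up to a smooth factor, $\mathcal C$ then parametrises points $P_i=[\alpha_i:1:0]$, $Q_i=[0:-\beta_i:1]$, $R_i=[\gamma_i:0:1]$ with
\[
\gamma_0=0, \qquad \alpha_i\beta_j=\gamma_k \quad\text{for } (i,j,k)\in\Theta.
\]
Here $\alpha_1$ and $\beta_1$ are units. Put $t_i=\gamma_i/(\alpha_1\beta_1)$. The triples $(i,1,i)$ and $(1,i,i)$ give $\alpha_i=\alpha_1t_i$ and $\beta_i=\beta_1t_i$, and the equations become those of $Y\times\mathbb G_{\mathrm m}^2$. So $\mathcal C$ has the type of $(Y,\tau)$ at our configuration.

\emph{The morphism $b$.} Index the pairs of lines $(L_{2i-1},L_{2i})$ by the labelled points, by $\ell_x$, and by the $\ell_\theta$. Index the pairs $(M_{2j-1},M_{2j})$ by the labelled points, by $\ell_y$, and by $\ell_z$. The set $G$ consists of $(p,p)$ for every labelled point $p$, and of one element for every required incidence $p\in\ell$. This element is $(p,\ell)$ if $\ell\in\{\ell_y,\ell_z\}$, and $(\ell,p)$ otherwise.

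We define $b(\lambda)$ as follows. The pair indexed by a labelled line consists of that line taken twice. For a labelled point $p=[x_0:y_0:1]$ put $\xi=x-x_0z$ and $\eta=y-y_0z$. For $p=[x_0:1:0]$ put $\xi=x-x_0y$ and $\eta=z$. The $L$-pair of $p$ is $\{\xi=0\}$, $\{\xi=\lambda\eta\}$, and its $M$-pair is $\{\eta=0\}$, $\{\eta=\lambda\xi\}$. Each $p_{ij}$ is the labelled point occurring in $(i,j)$. The section $f$ is the product of $xyz$ and of the equations of the point $0$ in the two factors $\PP^1$.

For $\lambda=0$, every $L_i$ is $\ell_x$ and every $M_j$ is $\ell_y$ or $\ell_z$. So $L_i\neq M_j$ on a neighbourhood $T$ of $0$, and we obtain $b\colon T\to B$. At $\lambda=0$ the $p_{ij}$ are torus-fixed points, so every centre that we blow up is torus-invariant. Since $H_1+H_2+\{f=0\}$ corresponds to the toric boundary of $\PP^2\times\PP^1\times\PP^1$, the section defining $D$ is dual to the invariant volume form. This proves (1).

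\emph{Comparison of $B$ and $\mathcal C$.} Let $\lambda\neq0$, and work over a neighbourhood of $b(\lambda)$ in $B$. The two lines in a pair indexed by a labelled point $p$ are distinct, so they meet in a section. As $(p,p)\in G$, all $p_{ij}$ involving $p$ are equal; we call this section $p$ again. The two lines in a pair indexed by a labelled line $\ell$ contain all points required to lie on $\ell$. Two of these are disjoint sections: two auxiliary points if $\ell$ is a side, and $P_i,R_k$ if $\ell=\ell_{(i,j,k)}$. Hence the two lines coincide. This defines a morphism to $\mathcal C$.

The cubic $f_\infty$ vanishes at four disjoint sections of each side, so it is a multiple of the product of the equations of the sides. Conversely, any such multiple vanishes at all labelled points. Thus, over $\mathcal C$, the scheme $B$ locally parametrises four lines through each labelled point and an element $f$ of a vector bundle. So it is smooth over $\mathcal C$ at $b(\lambda)$, which proves (2).
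\end{proof}

\section{The examples in dimension three} \label{sec:three}

A \emph{tower} over $A$ is a sequence of smooth surfaces $S_0=\PP^2_A,S_1,\dots,S_m$ in which every step is of one of two kinds. Either we \emph{blow up} a section $Z_i\subset S_i$, with exceptional curve $E_i\subset S_{i+1}$. Or we \emph{mark} a smooth connected relative curve $Z_i\subset S_i$, and put $S_{i+1}=S_i$ and $E_i=Z_i$.

Fix $\kappa\geq4$, and put $N_0=\cO(\kappa)$ and $N_{i+1}=N_i(-E_i)$, omitting pull-backs. Let $X_0$ be the $\PP^1$-bundle compactifying the total space of $N_0$, and let $H_0\simeq S_0$ be the zero section. Let $X_{i+1}$ be the blow-up of $X_i$ along $Z_i\subset H_i$, and let $H_{i+1}\simeq S_{i+1}$ be the strict transform of $H_i$. By induction, the total space of $N_i$ is an open neighbourhood of $H_i$ in $X_i$.

Now fix a tower over $\KK$ with torus-invariant centres. Then $X=X_m$ is a smooth projective toric $3$-fold; let $D$ be its boundary. Let $\cT(A)$ be the set of towers over $A$ that deform the given one. Let $\cT^+(A)$ be the set of such towers together with a section of $\omega_{S_m}^{-1}$ deforming the section $xyz$, which defines the toric boundary. Both functors are pro-representable, by means of successive Hilbert schemes.

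\begin{lemma} \label{lem:tower}
If $\rH^1(N_m)=\rH^1(\omega_{S_m}^{-1}\otimes N_m)=0$, then $\Def{X}$ has the type of $\cT$, and $\Def{(X,D)}$ has the type of $\cT^+$.
\end{lemma}

\begin{proof}
Consider an extension of the $3$-fold attached to a tower over $A$. By Lemmas~\ref{lem:blowup} and \ref{lem:bundle} and the rigidity of $\PP^2$, it is an iterated blow-up of $X_0\times\Spec A'$. The divisor $H_m$ extends, because $\rH^1(N_m)=0$. An extension of the equation of $H_{i+1}$ is an extension of the equation of $H_i$ that vanishes on the centre of the blow-up. So, by descending induction, all $H_i$ extend compatibly and contain the centres. The extension of $H_0$ is a section of $N_0$ vanishing over $A$, and a translation moves it to the zero section. Hence $\cT\to\Def{X}$ is smooth.

Let $w$ be a fibre coordinate on $N_0$. As $\kappa\geq4$, the anticanonical sections of $X_0$ over $A$ are
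\[
(f+gw)\,\partial_w, \qquad f\in\rH^0(\omega_{S_0}^{-1}\otimes N_0), \quad g\in\rH^0(\omega_{S_0}^{-1}).
\]
Suppose that the same description holds for $X_i$. Such a section vanishes to order $2$ along a section $Z_i\subset H_i$ if and only if $f$ vanishes to order $2$ and $g$ vanishes there. It vanishes along a curve $Z_i\subset H_i$ if and only if $f$ does. In both cases the condition says that $f$ is a section of $\omega_{S_{i+1}}^{-1}\otimes N_{i+1}$ and $g$ is a section of $\omega_{S_{i+1}}^{-1}$. By Lemma~\ref{lem:blowup} the description holds for $X_{i+1}$, and so for $X_m$.

Thus the functor of towers with a deformation $(f,g)$ of $(0,xyz)$ is smooth over $\Def{(X,D)}$. It is also smooth over $\cT^+$, because $\rH^1(\omega_{S_m}^{-1}\otimes N_m)=0$.
\end{proof}

\begin{prop} \label{prop:three}
Let $a_1,\dots,a_r$ be positive integers with greatest common divisor $1$. There is a toric pair $(X,D)$ of dimension $3$ such that $\Def{X}$ is smooth and $\Def{(X,D)}$ has the type of $\KK\pow{t_1,\dots,t_r}/(t_1^{a_1}\cdots t_r^{a_r})$.
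\end{prop}

\begin{proof}
We build a tower step by step and keep track of the ring $R$ that pro-represents $\cT^+$. Say that a torus-fixed point of the last surface has \emph{parameter} $t\in R$ if the universal anticanonical curve has equation $uv=t$ in some formal coordinates $u,v$ over $R$ at that point. We use two moves.

\emph{Move 1.} Blow up a point with parameter $t$. The centre $(u,v)=(t_1,t_2)$ must lie on the curve, so the new ring is $R\pow{t_1,t_2}/(t_1t_2-t)$. With $v'=-(v-t_2)/(u-t_1)$ we have
\[
uv-t_1t_2=(u-t_1)(t_2-uv').
\]
So at one fixed point of the exceptional curve $E$, the new anticanonical curve is $uv'=t_2$ and $E$ is $u=t_1$. This point has parameter $t_2$. The other one is described symmetrically and has parameter $t_1$.

\emph{Move 2.} After Move~1, blow up the point of $E$ with parameter $t_2$ and mark the strict transform of $E$. A deformation of this strict transform is a deformation of $E$ that contains the new centre. The curve $E$ has exactly one deformation, namely the exceptional divisor. Hence the new centre is $(u,v')=(t_1,t_2')$, and the effect on the ring is to adjoin $t_2'$ with the relation
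\[
t_2=t_1t_2'.
\]
The new exceptional curve is as in Move~1, with parameters $t_1$ and $t_2'$. So Move~2, or its symmetric version, can be applied again.

We claim that, starting from a point with parameter $t$, these moves can replace $R$ by
\begin{equation} \label{eq:factor}
R\pow{t_1,\dots,t_r}/(t_1^{a_1}\cdots t_r^{a_r}-t).
\end{equation}
For $r=1$ no move is needed. For $r=2$, Move~1 gives the exponents $(1,1)$, and Move~2 changes $(a_1,a_2)$ to $(a_1+a_2,a_2)$ or to $(a_1,a_1+a_2)$. By the Euclidean algorithm we reach every coprime pair, and we end with a point of parameter $t_2$. For $r>2$, let $d=\gcd(a_2,\dots,a_r)$. First obtain $t=t_1^{a_1}(t')^d$. Then apply induction to the point with parameter $t'$ and the exponents $a_2/d,\dots,a_r/d$. This proves the claim.

It remains to produce a point with parameter $0$ over a regular ring. For the empty tower, the ring is the power series ring $R_0$ in the coefficients of a cubic near $xyz$. By the normal form for deformations of a node, valid in every characteristic, $[0:0:1]$ has a parameter $t$. Up to sign, its linear term is the coefficient of $z^3$. Apply Move~1, blow up both fixed points of $E$, and mark the strict transform of $E$. As in Move~2, this imposes
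\[
t=t_1t_2, \qquad t_2=t_1t_2', \qquad t_1=t_1't_2.
\]
Since $1-t_1't_2'$ is a unit, these equations mean $t=t_1=t_2=0$. The new ring $(R_0/t)\pow{t_1',t_2'}$ is regular, and the last two exceptional curves carry points with parameter $0$. Now \eqref{eq:factor} gives a tower for which $\cT^+$ has the required type. The functor $\cT$ is smooth: each section is chosen freely, either in a smooth surface or in a smooth curve, and the marked curves are then determined.

Finally we arrange the hypotheses of Lemma~\ref{lem:tower}. Marking an exceptional curve immediately after its creation, any number of times, changes neither $\cT$ nor $\cT^+$. There is an ample line bundle $\cO(\kappa_0)(-\sum\nu_je_j)$ on the last surface, where the $e_j$ are the total transforms of the exceptional curves and $\kappa_0,\nu_j>0$. By adding such markings and increasing $\kappa$, we can twist $N_m$ by any positive power of it. Serre vanishing completes the proof.
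\end{proof}

\section{Frobenius liftings} \label{sec:frobenius}

Consider the Hilbert scheme of pairs $D\subset X\subset\PP^N$ over $\ZZ$, with fixed Hilbert polynomials. Let $\cH$ be the open subscheme whose geometric points are the anticanonical pairs satisfying \eqref{eq:vanishing} and $\rH^1(\cO_X(1))=0$. Being anticanonical is an open condition here, because $\rH^1(\cO_X)=0$. The bundle $\cO_X(1)$ and its sections extend to all deformations, so the family over $\cH_\KK$ is versal at every closed point.

In the rest of this section $\KK$ has characteristic $p>0$. Recall that in $\Witt(R)$ we have
\begin{align*}
(a_0,a_1)+(b_0,b_1)&=\Bigl(a_0+b_0,\ a_1+b_1+\frac{a_0^p+b_0^p-(a_0+b_0)^p}{p}\Bigr),\\
(a_0,a_1)\cdot(b_0,b_1)&=(a_0b_0,\ a_0^pb_1+b_0^pa_1),
\end{align*}
and that $p\Witt(R)=\{(0,a^p) \mid a\in R\}$. The kernel $J$ of $\Witt(R)\to R$ has square zero, and it is $R$ viewed as a module through Frobenius. If $R$ is complete local Noetherian with residue field $\KK$, then $J$ is a finite module, so $\Witt(R)$ is again complete local Noetherian.

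For such rings, $F$-liftability depends only on the type. Indeed, a section for $R$ extends to $R\pow{y}$ by $y\mapsto(y,0)$. Conversely, $F$-liftability passes from $R\pow{y}$ to its retract $R$.

\begin{prop} \label{prop:lift}
Let $h_0\in\cH_\KK$ correspond to a log Calabi--Yau pair whose boundary has a $0$-dimensional stratum. For every closed point $h$ in a neighbourhood of $h_0$, the completed local ring $R$ of $\cH_\KK$ at $h$ is $F$-liftable.
\end{prop}

\begin{proof}
Let $(X,D)$ be the universal family over a small affine neighbourhood of $h_0$, and let $s$ be a section of $\omega^{-1}$ defining $D$. Let $F\colon X\to X'$ be the relative Frobenius. Following Mehta and Ramanathan \cite{MR} (see also \cite[\S1.3]{BK}), the Cartier operator and $s^{p-1}$ define an $\cO_{X'}$-linear map $\sigma\colon F_*\cO_X\to\cO_{X'}$. In \'etale coordinates, write $s=\varphi\,\partial_{x_1}\wedge\dots\wedge\partial_{x_n}$. Then $\sigma(g)$ is the coefficient of $(x_1\cdots x_n)^{p-1}$ in $g\varphi^{p-1}$, for the basis of monomials with exponents less than $p$.

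The global function $\sigma(1)$ comes from the base. It does not vanish at $h_0$, since at the $0$-dimensional stratum we can choose coordinates in which $\varphi$ is a unit times $x_1\cdots x_n$. After shrinking the base and rescaling $\sigma$, we have $\sigma(1)=1$. Moreover $\sigma(g\varphi)$ is a multiple of the equation $\varphi\otimes1$ of $D'\subset X'$. So $\sigma$ induces a splitting $F_*\cO_D\to\cO_{D'}$.

Now change the base to $R$. As in \cite{Zda,AZ}, put
\[
\cO_{\widetilde X}=\Witt(\cO_X)/\{(0,g)\mid\sigma(g)=0\}.
\]
The denominator is an ideal because $\sigma$ is linear. The $\Witt(R)$-algebra $\cO_{\widetilde X}$ is a square-zero extension of $\cO_X$, and $\sigma$ identifies the kernel with $\cO_{X'}$. The multiplication map $\cO_X\otimes_R J\to\cO_{X'}$ sends $g\otimes(0,a)$ to $\sigma(ag^p)=g\otimes a$. It is an isomorphism by the definition of $X'$. By the local flatness criterion, $\widetilde X$ is a flat lifting of $X$ to $\Witt(R)$. The same construction for $D$ gives a flat lifting $\widetilde D$, which is closed in $\widetilde X$.

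By the vanishing on the closed fibre, $\rH^2(\cO_X\otimes J)=\rH^1(\cO_X(1)\otimes J)=0$. So the embedding of $X$ in $\PP^N$ lifts to $\widetilde X$. We obtain a morphism $\Spec\Witt(R)\to\cH$ extending $\Spec R\to\cH$. Its reduction modulo $p$ gives a $\KK$-algebra homomorphism $R\to\Witt(R)/p$, which is a section of the projection.
\end{proof}

For odd $p$, the next lemma is a special case of Zdanowicz's theorem on ordinary double points \cite{Zda}.

\begin{lemma} \label{lem:quadric}
The ring $R=\KK\pow{t_1,\dots,t_6}/(t_1t_2+t_3t_4+t_5t_6)$ is not $F$-liftable.
\end{lemma}

\begin{proof}
Put $a=t_1t_2$, $b=t_3t_4$, $c=t_5t_6=-a-b$ and $\mathfrak a=(t_1^p,\dots,t_6^p)$. A section sends $t_i$ to the class of some $(t_i,\delta_i)$. Apply it to $a+b+c=0$ and look at second components. We find that the integral polynomial
\[
\Delta=\frac{a^p+b^p+(-a-b)^p}{p}
\]
is congruent modulo $\mathfrak a$ to a $p$-th power. As $\Delta$ is not a unit, this gives $\Delta\in\mathfrak a$.

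Grade $R/\mathfrak a$ by $\ZZ^3$, with $\deg t_{2i-1}=-\deg t_{2i}$ the $i$-th basis vector. The part of degree $0$ is $\KK[a,b]/(a^p,b^p)$. The coefficient of $a^{p-1}b$ in $\Delta$ is $(-1)^p$, so $\Delta\notin\mathfrak a$. This is a contradiction.
\end{proof}

\section{Proofs of the theorems} \label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:binomial}]
For $n=4$, pull back the family of Proposition~\ref{prop:versal} along the morphism $b$ of Proposition~\ref{prop:four}. For $n>4$, apply Proposition~\ref{prop:raise} repeatedly to this family.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monomial}]
Existence follows from Propositions~\ref{prop:three} and \ref{prop:raise}.

Conversely, suppose that a toric pair $(X,D)$ has the stated type and that $d=\gcd(a_1,\dots,a_r)>1$. Write the hull as $P/\mathfrak b$, where $P$ is a power series ring with maximal ideal $\fm$ and $\mathfrak b\subset\fm^2$. After adjoining variables, $\mathfrak b$ is generated by a $d$-th power. Setting these variables to zero gives $\mathfrak b=(g^d)$. Let $g_0$ be the leading form of $g$ and let $e=d\deg g_0$.

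The miniversal deformation over $P/\fm^e$ lifts to $P/(\fm^{e+1},g^d)$, but by versality not to $P/\fm^{e+1}$. The obstruction to lifting $X$ lies in $\rH^2(T_X)\otimes\fm^e/\fm^{e+1}$. If it vanishes, the obstruction to lifting the pair lies in
\[
\operatorname{coker}\bigl(\rH^1(T_X)\to\rH^1(N_{D/X})\bigr)\otimes\fm^e/\fm^{e+1}.
\]
So one of these two classes is $o\otimes g_0^d$ with $o\neq0$. The torus acts on $\Def{(X,D)}$, hence on $\fm/\fm^2$ and on its symmetric power $\fm^e/\fm^{e+1}$. By uniqueness of the hull and functoriality of obstructions, $o\otimes g_0^d$ is invariant. Therefore $o$ and $g_0$ are eigenvectors, and the weight $u$ of $o$ is divisible by $d$.

Let $D_\rho$ be the components of $D$, indexed by the primitive ray generators $\rho$ of the fan. Since $\cO_X$ has no higher cohomology, $\rH^1(N_{D/X})=\rH^1(\cO_X(D))$, and the Euler sequence gives $\rH^2(T_X)=\bigoplus_\rho\rH^2(\cO_X(D_\rho))$. No $\rho$ satisfies $\langle u,\rho\rangle=-1$. So in degree $u$ the \v{C}ech complexes of $\cO_X(D)$ and $\cO_X(D_\rho)$, for the invariant affine cover, coincide with that of $\cO_X$. Hence $o=0$, a contradiction.
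\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:failure}]
Near a fibre $(X,D)$, every flat projective family of anticanonical pairs is induced by a morphism to some $\cH_\KK$. So a type that appears on $\Def{(X,D)}$ is the type of $\cH_\KK$ on a set of closed points whose closure contains a point $h_0$ representing $(X,D)$. Proposition~\ref{prop:lift} now gives (1). With Lemma~\ref{lem:quadric} it gives (2) in positive characteristic.

Suppose that $\KK$ has characteristic $0$ and that (2) fails. Let $Q\subset\AA^6_\ZZ$ be the cone $t_1t_2+t_3t_4+t_5t_6=0$. Let $\Sigma\subset\cH_\KK$ be the set of closed points that have the type of its vertex. By Artin approximation \cite[Corollary~2.6]{Art}, two points of $\KK$-schemes of finite type with isomorphic completed local rings have a common \'etale neighbourhood. Since $\cH_\KK$ is Noetherian, we get a scheme $U$ of finite type and smooth morphisms
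\[
\cH_\KK\longleftarrow U\longrightarrow Q_\KK
\]
such that the image of $U$ in $\cH_\KK$ contains $\Sigma$. As $Q_\KK$ is smooth away from the vertex, $\Sigma$ is the image of the closed points of the fibre $U_0$ over the vertex.

The point $h_0$ lies in the closure of $\Sigma$. So there is a smooth pointed curve $(C,c)$ and a morphism $(C,c)\to(\cH_\KK,h_0)$ whose restriction to $C\smallsetminus\{c\}$ lifts to $U_0$. All these data, including the normal crossing structure of $D$ and its $0$-dimensional stratum, spread out over a finitely generated subring of $\KK$. Reduce at a general maximal ideal of this subring, and pass to an algebraic closure of the residue field. We obtain a counterexample to (2) in positive characteristic, which is impossible.
\end{proof}

\begin{thebibliography}{CNS}

\bibitem[AZ]{AZ} P.~Achinger and M.~Zdanowicz, \emph{Serre--Tate theory for Calabi--Yau varieties}, J. Reine Angew. Math. \textbf{780} (2021); arXiv:1807.11295.

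\bibitem[Art]{Art} M.~Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES \textbf{36} (1969), 23--58.

\bibitem[BK]{BK} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem[FPR]{FPR} S.~Felten, A.~Petracci and S.~Robins, \emph{Deformations of log Calabi--Yau pairs can be obstructed}, arXiv:2109.00420.

\bibitem[Fil]{Fil} M.~Filip, \emph{Minkowski decompositions and universal equivariant deformations of toric pairs}, arXiv:2610.10230.

\bibitem[Fri]{Fri} R.~Friedman, \emph{On the geometry of anticanonical pairs}, arXiv:1502.02560.

\bibitem[Hor]{Hor} E.~Horikawa, \emph{On deformations of holomorphic maps III}, Math. Ann. \textbf{222} (1976), 275--282.

\bibitem[Iac]{Iac} D.~Iacono, \emph{Deformations and obstructions of pairs $(X,D)$}, Int. Math. Res. Not. (2015).

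\bibitem[IR]{IR} N.~Ilten and S.~Robins, \emph{Locally trivial deformations of toric varieties}, arXiv:2409.02824.

\bibitem[IT]{IT} N.~Ilten and C.~Turo, \emph{Deformations of smooth complete toric varieties: obstructions and the cup product}, Algebra Number Theory \textbf{14} (2020); arXiv:1812.09254.

\bibitem[LS]{LS} C.~Liedtke and M.~Satriano, \emph{On the birational nature of lifting}, Adv. Math. \textbf{254} (2014); arXiv:1202.2942.

\bibitem[MR]{MR} V.~B.~Mehta and A.~Ramanathan, \emph{Frobenius splitting and cohomology vanishing for Schubert varieties}, Ann. of Math. \textbf{122} (1985), 27--40.

\bibitem[San]{San} T.~Sano, \emph{Unobstructedness of deformations of weak Fano manifolds}, Int. Math. Res. Not. (2014).

\bibitem[Sch]{Sch} M.~Schlessinger, \emph{Functors of Artin rings}, Trans. Amer. Math. Soc. \textbf{130} (1968), 208--222.

\bibitem[Vak]{Vak} R.~Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. \textbf{164} (2006), 569--590.

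\bibitem[Zda]{Zda} M.~Zdanowicz, \emph{Liftability of singularities and their Frobenius morphism modulo $p^2$}, Int. Math. Res. Not. (2018); arXiv:1603.05104.

\end{thebibliography}

\end{document}
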